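\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\imp}[2]{$\underline{\text{(#1)}\implies\text{(#2)}:}$}

\begin{document}
\title[Algebrizations of a $p$-operator space]
{Quasi-multipliers and algebrizations of a $p$-operator space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$, and let $X$ be a space of operators on a super-reflexive
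Banach space, with matrices over $X$ acting on $\ell_p$-direct sums. Let $\Cl$
be any class of Banach spaces closed under finite $\ell_p$-sums and
ultraproducts, for example the class of $L^p$-spaces. We determine the bilinear
mappings which make $X$, completely isometrically, an algebra of operators on a
member of $\Cl$. The answer is given both by quasi-multipliers and by matrix
norm inequalities. Neither associativity nor any kind of identity is assumed.
The Hilbert space case is a theorem of Kaneda, which we obtain from a smaller
family of test matrices. In place of the injective envelope we construct a
\v{S}ilov representation of $X$. The range is optimal: the norm criterion is
valid for all spaces of operators on members of $\Cl$ if and only if every
member of $\Cl$ is reflexive.
\end{abstract}
\maketitle

\section{Introduction.}\label{section: intro}
Which products on a given space of operators can be realized as composition of
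operators without disturbing the matrix norms? On Hilbert space the answer is
known. Blecher, Ruan and Sinclair (\cite{BRS}) gave it for products with an
identity of norm one. Kaneda and Paulsen (\cite{KP}) showed that, in general,
these products come from contractive quasi-multipliers. Kaneda (\cite{K}
Theorem~4.1) then found a norm criterion: a bilinear mapping $\varphi$ is such
a product exactly when
$$\Gamma_\varphi:\mat{u\otimes1&x\otimes y\\0&1\otimes v}\longmapsto
\mat{u&\varphi(x,y)\\0&v}$$
is completely contractive for the Haagerup norm. The last two results rest on
the injective envelope.

Less is known on other Banach spaces. Le~Merdy extended Ruan's theorem
(\cite{L1}) and the unital theorem of \cite{BRS} (\cite{L2}) to the class
$SQ_p$ of quotients of subspaces of $L^p$-spaces; see \cite{CZ} for recent work
on such algebras with approximate identities. The method of \cite{KP} and
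\cite{K} does not carry over, since the Arveson-Wittstock extension theorem
fails in this setting (\cite{Lee}). For $L^p$-spaces themselves there is a
second difficulty: the algebras acting on them are not closed under quotients
(\cite{GT}). The lack of an abstract characterization of these algebras is
recorded in \cite{G} Section~3.

We prove that Kaneda's theorem holds for a class of Banach spaces closed under
finite $\ell_p$-sums and ultraproducts {\em if and only if} the class consists
of reflexive spaces. It thus holds for $L^p$-spaces, for their subspaces, for
$SQ_p$, and for noncommutative $L^p$-spaces, whenever $1<p<\infty$. As in
\cite{BRS} and \cite{K}, the characterization uses all the matrix norms.

Section~\ref{section: silov} constructs a \v{S}ilov representation for any
space of operators on a super-reflexive space, and uses it to define
quasi-multipliers. The idea of dilating until no norm can grow is that of
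Dritschel and McCullough (\cite{DM}; see \cite{FHL} for operator spaces). Here
it is applied to families of matrix coefficients rather than to
representations, so that no extension theorem is needed. We characterize the
contractive quasi-multipliers by a two-sided form of the inequality of Blecher,
Effros and Zarikian (\cite{BEZ}).

Section~\ref{section: algebrizations} contains the main result
(Theorem~\ref{main}). A quasi-multiplier gives an algebra acting on a space of
the class precisely when it factors through such a space as an isometry
followed by a quotient mapping. This is equivalent to the complete
contractivity of $\Gamma_\varphi$, and to inequalities that mention no
representation of $X$. The Hilbert space theorem is sharpened as well: a test
involving no tensor norm and no sums of products suffices
(Corollary~\ref{cases}).

Section~\ref{section: reflexivity} shows that the criterion fails for every
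class containing a nonreflexive space. For classes closed under subspaces and
$1<p<\infty$, we show that associativity is the only thing lost.

A reader who wants to see the main theorem first needs only the terminology of
Section~\ref{section: pre} and Definitions~\ref{kernel}, \ref{silov} and
\ref{dominated}.

\section{Preliminaries.}\label{section: pre}
Scalars are complex. Unless stated otherwise, $1<p<\infty$ and $1/p+1/q=1$. For
Banach spaces $E$ and $F$, an $m\times n$ matrix over $\B(E,F)$ is normed as an
operator from $\ell_p^n(E)$ to $\ell_p^m(F)$. Linear mappings are applied to
matrices entrywise, and the terms {\bf completely contractive} and {\bf
completely isometric} refer to these norms. The letter $X$ denotes a non-zero
closed subspace of $\B(E_0)$ for some Banach space $E_0$. A bilinear mapping
$\varphi:X\times X\to X$ is identified with its linearization on the algebraic
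tensor product, and we put $a\odot b:=[\sum_la_{il}\otimes b_{lj}]$. Taking
adjoints interchanges rows with columns and $p$ with $q$; this is what we mean
by {\em symmetry}.

A {\bf $p$-class} is a class of Banach spaces which has a non-zero member and
is closed under isometric isomorphisms, finite $\ell_p$-sums and ultraproducts.
It is {\bf hereditary} if it is also closed under closed subspaces and
quotients. The $L^p$-spaces, their subspaces and $SQ_p$ are $p$-classes (see
\cite{H}), and so are the noncommutative $L^p$-spaces (\cite{R}). The Hilbert
spaces form a $2$-class.

A Banach space is {\bf super-reflexive} if all its ultrapowers are reflexive,
or equivalently if it has an equivalent uniformly convex norm (\cite{E}). If
$E_0$ is super-reflexive, then so is $\ell_p(E_0)$, by \cite{D}.

A {\bf $p$-operator space} is a Banach space with matrix norms such that
$\|x\oplus y\|=\max\{\|x\|,\|y\|\}$ and $\|\alpha x\beta\|\le\|\alpha\|\|x\|
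\|\beta\|$, where the scalar matrices $\alpha,\beta$ are normed as operators
between $\ell_p$-spaces. By \cite{L1} Theorem~4.1, every such space embeds
completely isometrically in $\B(E_0)$ for some $E_0\in SQ_p$. This $E_0$ is
uniformly convex, so our results apply to all $p$-operator spaces.

We use Young's inequality in its sharp form: for $f\in G^*$ and $g\in G$,
\begin{equation}\label{young}
\begin{split}
\sup_{g'\in G}\bigl(\re\langle f,g'\rangle-\tfrac1p\|g'\|^p\bigr)
&=\tfrac1q\|f\|^q,\\
\sup_{f'\in G^*}\bigl(\re\langle f',g\rangle-\tfrac1q\|f'\|^q\bigr)
&=\tfrac1p\|g\|^p.
\end{split}
\end{equation}

The next lemma is a standard form of the Hahn-Banach theorem. For functions
$\theta,P:R\to[0,\infty)$ with $\theta$ finitely supported, write
$\theta\cdot P:=\sum_r\theta(r)P(r)$.

\begin{lemma}\label{separation}
Let $V$ be a real vector space and $R$ a set. Consider pairs $(L,P)$, where $L$
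is a linear functional on $V$ and $P:R\to[0,\infty)$. Let $\mathcal K$ be a
convex cone of such pairs, containing $0$, and let $(L_0,P_0)$ be another pair.
Suppose that $L_0(w)\le\theta\cdot P_0$ whenever $w$ and $\theta$ satisfy
$L(w)\le\theta\cdot P$ for all $(L,P)\in\mathcal K$. Then there are a family
$(L_\nu,P_\nu)$ in $\mathcal K$ and an ultrafilter along which
$$\lim_\nu L_\nu(w)=L_0(w),\qquad\lim_\nu P_\nu(r)\le P_0(r)
\qquad(w\in V,\ r\in R).$$
\end{lemma}
\begin{proof}
It suffices to show that $(L_0,P_0)$ lies in the pointwise closure of the cone
$\mathcal K+(\{0\}\times[0,\infty)^R)$. Otherwise some continuous functional
$(L,P)\mapsto L(w)-\sum_r\theta(r)P(r)$, with $\theta$ real and finitely
supported, is positive at $(L_0,P_0)$ and nonpositive on that cone. The latter
forces $\theta\ge0$, which contradicts the hypothesis.
\end{proof}

Let $I$ and $J$ be sets. All our matrices are finite. Their rows or columns may
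be indexed by finite subsets of $I$ or $J$, and we enlarge these subsets by
inserting zeros when convenient. A {\bf weight} is a finitely supported
nonnegative function, also regarded as a diagonal matrix. Weights on $J$ are
denoted by $\lambda$ and carry the $\ell_p$-norm; weights on $I$ are denoted by
$\mu$ and carry the $\ell_q$-norm.

\begin{lemma}\label{merge}
Let $b^1,\dots,b^N$ be contractive matrices over $X$ with columns indexed in
$J$, and let $\lambda,\lambda^1,\dots,\lambda^N$ be weights with
$\lambda_j^p\ge\sum_r(\lambda_j^r)^p$ for all $j$. Then there is a contraction
$b$ such that $b\lambda$ consists of $b^1\lambda^1,\dots,b^N\lambda^N$ stacked
vertically. The symmetric statement also holds.
\end{lemma}
\begin{proof}
Stack the diagonal matrices $\lambda^r/\lambda$, with $0/0:=0$. The resulting
scalar matrix $D$ acts contractively between $\ell_p$-sums of copies of $E_0$.
Take $b:=(b^1\oplus\dots\oplus b^N)D$.
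\end{proof}

Finally, let $S_i:X\to G^*$ ($i\in I$) and $T_j:X\to G$ ($j\in J$) be linear
mappings. For matrices $a$ and $b$ over $X$ we write
$$Sa:=\Bigl(\sum_iS_i(a_{il})\Bigr)_l\in\ell_q(G^*),\qquad
bT:=\Bigl(\sum_jT_j(b_{lj})\Bigr)_l\in\ell_p(G).$$
For a matrix $t$ over $X\otimes X$ we put
$\langle S,t,T\rangle:=\sum_{i,j}\omega_{ij}(t_{ij})$, where
$\omega_{ij}(x\otimes y):=\langle S_i(x),T_j(y)\rangle$. We call $T$ {\bf right
admissible} if $\|(b\lambda)T\|\le\|\lambda\|$ for all contractions $b$ and
weights $\lambda$. We call $S$ {\bf left admissible} if
$\|S(\mu a)\|\le\|\mu\|$ for all contractions $a$ and weights $\mu$.

\section{\v{S}ilov representations and quasi-multipliers.}
\label{section: silov}
In this section we construct the representation which replaces the injective
envelope. We write $X^{(J)}$ for the finitely supported families in $X$ indexed
by $J$.

\begin{definition}\label{kernel}
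\begin{itemize}
\item[(1)] A {\bf kernel} on $I\times J$ is a family $k=(k_{ij})$ in $X^*$. It
is {\bf admissible} if $\|[k_{ij}(x_{ij})]\|_{\ell_p\to\ell_p}\le\|[x_{ij}]\|$
for every matrix over $X$ with rows indexed in $I$ and columns indexed in $J$.
\item[(2)] For $y\in X^{(J)}$ and $x\in X^{(I)}$, put
$$N_k(y):=\sup_i\Bigl|\sum_jk_{ij}(y_j)\Bigr|,\qquad
N_k'(x):=\sup_j\Bigl|\sum_ik_{ij}(x_i)\Bigr|.$$
\item[(3)] Let $k$ be admissible. A family $(r_j)_{j\in J}$ in $X^*$ is an
{\bf adjoinable row} if $k$ stays admissible when this family is added as a new
row. We say that $k$ {\bf settles} $y\in X^{(J)}$ if
$|\sum_jr_j(y_j)|\le N_k(y)$ for every adjoinable row. Settling
$x\in X^{(I)}$ is defined symmetrically, using columns and $N_k'$. The kernel
is {\bf maximal} if it settles every $y$ and every $x$.
\end{itemize}
\end{definition}

If $T$ is right admissible and $h_i\in\Ball(G^*)$, then the kernel
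$\langle h_i,T_j(\cdot)\rangle$ is admissible. Indeed, it suffices to test the
scalar matrix in (1) on weights, since phases can be absorbed into the columns
of $[x_{ij}]$. Similarly $\langle S_i(\cdot),g_j\rangle$ is admissible if $S$
is left admissible and $g_j\in\Ball(G)$. If $\sigma$ is a complete contraction
and $\|\xi_j\|,\|\eta_i\|\le1$, then the family $\sigma(\cdot)\xi_j$ is right
admissible and the family $\sigma(\cdot)^*\eta_i$ is left admissible. Hence
$\langle\eta_i,\sigma(\cdot)\xi_j\rangle$ is an admissible kernel. The converse
is a variant of Pisier's factorization theorem (\cite{P}).

\begin{lemma}\label{realization}
Let $k$ be admissible. There are an ultrapower $H$ of $\ell_p(E_0)$, a complete
contraction $\sigma:X\to\B(H)$, and $\xi_j\in\Ball(H)$, $\eta_i\in\Ball(H^*)$
such that $k_{ij}(x)=\langle\eta_i,\sigma(x)\xi_j\rangle$. In particular, $k$
stays admissible when rows or columns are repeated.
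\end{lemma}
\begin{proof}
Let $X$ act diagonally on $H_0:=\ell_p(E_0)$. Put $V:=X^{(I\times J)}$ and
$R:=I\sqcup J$. To arbitrary families $\xi_j\in H_0$ and $\eta_i\in H_0^*$
associate
$$L(w):=\re\sum_{i,j}\langle\eta_i,w_{ij}\xi_j\rangle,\quad
P(i):=\tfrac1q\|\eta_i\|^q,\quad P(j):=\tfrac1p\|\xi_j\|^p.$$
These pairs form a convex cone. For sums, use $H_0\oplus_pH_0\cong H_0$. To
multiply by $c\ge0$, multiply $\xi_j$ by $c^{1/p}$ and $\eta_i$ by $c^{1/q}$.
Let $L_0(w):=\re\sum k_{ij}(w_{ij})$, $P_0(i):=1/q$ and $P_0(j):=1/p$.

Suppose that $L(w)\le\theta\cdot P$ on the cone, and let $\epsilon>0$. On
finite sets containing all the indices involved, put
$\mu_i:=(\theta(i)+\epsilon)^{1/q}$ and
$\lambda_j:=(\theta(j)+\epsilon)^{1/p}$. Then $x:=\mu^{-1}w\lambda^{-1}$
satisfies $\re\langle\eta,x\xi\rangle\le\frac1q\|\eta\|^q+\frac1p\|\xi\|^p$ for
all $\xi$ and $\eta$, so $\|x\|\le1$. By admissibility,
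$$L_0(w)=\re\sum\mu_ik_{ij}(x_{ij})\lambda_j
\le\tfrac1q\|\mu\|^q+\tfrac1p\|\lambda\|^p,$$
and the right side tends to $\theta\cdot P_0$ as $\epsilon\to0$. So
Lemma~\ref{separation} applies. The families it provides define the required
vectors and functionals for the corresponding ultrapower of $H_0$.
\end{proof}

\begin{lemma}\label{maximal}
Every admissible kernel on $I\times J$ extends to a maximal kernel on some
$I'\times J'$, where $I'\supset I$ and $J'\supset J$.
\end{lemma}
\begin{proof}
If $k'$ is an admissible extension of $k$, then a row adjoinable to $k'$
restricts to a row adjoinable to $k$. Hence whatever $k$ settles, $k'$ settles
too. The rows adjoinable to $k$ form a subset of $\Ball(X^*)^J$ which contains
$0$ and is compact in the product of the weak* topologies. Given
$y\in X^{(J)}$, adjoin one which maximizes $|\sum_jr_j(y_j)|$. The new kernel
settles $y$. Columns are treated in the same way.

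Well-order $X^{(J)}\sqcup X^{(I)}$ and settle its elements one after another,
taking unions at limit ordinals. Unions are admissible, because each
admissibility inequality involves finitely many indices. This gives an
extension $k^{(1)}$. Apply the same procedure to $k^{(1)}$ to get $k^{(2)}$,
and so on. The union of the $k^{(n)}$ is maximal, since every finitely
supported family occurs at a finite stage.
\end{proof}

The following property plays the part of the rigidity of the injective
envelope.

\begin{lemma}\label{rigidity}
Let $k$ be maximal and let $G$ be any Banach space.
\begin{itemize}
\item[(1)] If $T$ is right admissible, $h_i\in\Ball(G^*)$ and
$\langle h_i,T_j(\cdot)\rangle=k_{ij}$, then $\|\sum_jT_j(y_j)\|=N_k(y)$ for
all $y\in X^{(J)}$.
\item[(2)] If $S$ is left admissible, $g_j\in\Ball(G)$ and
$\langle S_i(\cdot),g_j\rangle=k_{ij}$, then $\|\sum_iS_i(x_i)\|=N_k'(x)$ for
all $x\in X^{(I)}$.
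\end{itemize}
\end{lemma}
\begin{proof}
In (1), testing against the $h_i$ gives ``$\ge$''. For every $h\in\Ball(G^*)$
the row $(h\circ T_j)_j$ is adjoinable, so maximality gives ``$\le$''. The
proof of (2) is the same.
\end{proof}

\begin{definition}\label{silov}
A {\bf \v{S}ilov representation} of $X$ is a complete isometry
$\pi:X\to\B(E,F)$, with $E$ and $F$ reflexive, together with families
$\xi_j\in\Ball(E)$ and $\eta_i\in\Ball(F^*)$ such that
\begin{itemize}
\item[(a)] $\|f\|=\sup_i|\langle\eta_i,f\rangle|$ for $f\in F$, and
$\|w\|=\sup_j|\langle w,\xi_j\rangle|$ for $w\in E^*$;
\item[(b)] the vectors $\pi(x)\xi_j$ span a dense subspace of $F$, and the
functionals $\pi(x)^*\eta_i$ span a dense subspace of $E^*$;
\item[(c)] the kernel $k_{ij}:=\langle\eta_i,\pi(\cdot)\xi_j\rangle$ is
maximal.
\end{itemize}
The corresponding {\bf quasi-multiplier space} is
$$\QM_p(X):=\{z\in\B(F,E);\ \pi(X)z\pi(X)\subset\pi(X)\}.$$
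For $z\in\QM_p(X)$ we put $m_z(x,y):=\pi^{-1}(\pi(x)z\pi(y))$.
\end{definition}

Each $m_z$ is associative, and by (b) it determines $z$.

\begin{theorem}\label{existence}
If $E_0$ is super-reflexive, then $X$ has a \v{S}ilov representation. If $p=2$
and $E_0$ is a Hilbert space, then $E$ and $F$ may be taken to be Hilbert
spaces.
\end{theorem}
\begin{proof}
Start with the kernel $x\mapsto\langle\eta,x\xi\rangle$ on
$\Ball(E_0^*)\times\Ball(E_0)$, and extend it to a maximal kernel $k$. By
Lemma~\ref{realization},
$k_{ij}=\langle\tilde\eta_i,\sigma(\cdot)\tilde\xi_j\rangle$ with $\sigma$
acting on a reflexive space $H$. Let $F\subset H$ be the closed span of the
vectors $\sigma(x)\tilde\xi_j$, and let $W\subset H^*$ be the closed span of
the functionals $\sigma(x)^*\tilde\eta_i$. Put $E:=H/W_\perp$. Since $H$ is
reflexive, $E^*=W$. Let $\xi_j$ be the class of $\tilde\xi_j$ in $E$, and let
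$\eta_i:=\tilde\eta_i|_F$. Lemma~\ref{rigidity} gives (a). In particular the
$\xi_j$ span a dense subspace of $E$.

Let $x$ be an $m\times n$ matrix over $X$. Let $\tilde\zeta$ be an $n$-tuple in
the linear span of the $\tilde\xi_j$, with image $\zeta\in\ell_p^n(E)$. By (a),
$\|\sigma(x)\tilde\zeta\|$ is the supremum of
$|\langle\omega,\sigma(x)\tilde\zeta\rangle|$ over all
$\omega=(c_r\tilde\eta_{i_r})_{r\le m}$ with $\sum|c_r|^q\le1$. For such
$\omega$, the functional $\sigma(x)^*\omega$ belongs to $\ell_q^n(W)$ and has
norm at most $\|x\|$. Hence
$$\|\sigma(x)\tilde\zeta\|\le\|x\|\,\|\zeta\|.$$
Therefore $\pi(x)\xi_j:=\sigma(x)\tilde\xi_j$ defines a complete contraction
$\pi:X\to\B(E,F)$. We have $\pi(x)^*\eta_i=\sigma(x)^*\tilde\eta_i$, since the
two agree on each $\xi_j$. So (b) and (c) hold.

Finally, by our choice of the initial kernel, $\|x\|$ is at most the supremum
of $|\sum_{r,l}c_rk_{i_rj_l}(x_{rl})d_l|$ over all indices $i_r,j_l$ and all
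$\|c\|_q,\|d\|_p\le1$. Each of these numbers is at most $\|\pi(x)\|$, so $\pi$
is a complete isometry. Under the last hypothesis of the theorem $H$ is a
Hilbert space, and hence so are $E$ and $F$.
\end{proof}

\begin{theorem}\label{qm}
Let $\pi$ be a \v{S}ilov representation of $X$, and let
$\varphi:X\times X\to X$ be bilinear. Then $\varphi=m_z$ for some
$z\in\QM_p(X)$ with $\|z\|\le1$ if and only if
\begin{equation}\label{single}
\bigl\|\mat{u&x}\bigr\|\le1,\quad\left\|\mat{y\\v}\right\|\le1
\quad\implies\quad
\left\|\mat{u&[\varphi(x_i,y_j)]\\0&v}\right\|\le1
\end{equation}
for all matrices $u,v$, single columns $x=(x_i)$ and single rows $y=(y_j)$ over
$X$.
\end{theorem}
\begin{proof}
If $\varphi=m_z$ with $\|z\|\le1$, then $\pi$ carries the last matrix in
\eqref{single} to the product of contractions
\begin{equation}\label{three}
\mat{\pi(u)&\pi(x)&0\\0&0&1}\mat{1&0&0\\0&z&0\\0&0&1}
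\mat{1&0\\0&\pi(y)\\0&\pi(v)}.
\end{equation}

For the converse, put $T_j:=\pi(\cdot)\xi_j$ and $S_i:=\pi(\cdot)^*\eta_i$. For
$y\in X^{(J)}$ define
$$\delta(y):=\inf\bigl(\|\lambda\|^p-\|(v\lambda)T\|^p\bigr),$$
where the infimum is over all weights $\lambda$ and all contractions
$\smat{y'\\v}$ whose first row satisfies $y'\lambda=y$. Taking $v=0$ and
$\lambda$ large shows that $\delta$ is finite. Right admissibility gives
$\delta\ge0$, and clearly $\delta(cy)=|c|^p\delta(y)$. We claim that
\begin{equation}\label{defect}
\delta(y)\le N_k(y)^p.
\end{equation}

First, $\delta$ is convex. Let $y^1,y^2\in X^{(J)}$ be given with weights
$\lambda^r$ and contractions as above, and let $\theta_1+\theta_2=1$ with
$\theta_r\ge0$. Apply Lemma~\ref{merge} to the two contractions and the weights
$\theta_r^{1/p}\lambda^r$, taking $\lambda_j^p=\sum_r\theta_r(\lambda^r_j)^p$.
We get a contraction $b$ such that $b\lambda$ consists of the two rows
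$\theta_r^{1/p}y^r$ and the two blocks $\theta_r^{1/p}v^r\lambda^r$. Replace
these two rows of $b$ by their linear combination with coefficients
$\theta_r^{1/q}$. By H\"older's inequality the matrix remains contractive.
Hence
$$\delta(\theta_1y^1+\theta_2y^2)\le
\sum_r\theta_r\bigl(\|\lambda^r\|^p-\|(v^r\lambda^r)T\|^p\bigr).$$
So $\delta$ is convex, and consequently $\delta^{1/p}$ is a seminorm.

Now let $r(y)=\sum_jr_j(y_j)$ be a linear functional with
$|r|\le\delta^{1/p}$. For every weight $\lambda$ and every contraction
$\smat{y'\\v}$ in which the rows of $v$ are indexed in $I$,
$$\Bigl|\sum_jr_j(y_j')\lambda_j\Bigr|^p+
\sum_i\Bigl|\sum_jk_{ij}(v_{ij})\lambda_j\Bigr|^p
\le\delta(y'\lambda)+\|(v\lambda)T\|^p\le\|\lambda\|^p.$$
Thus $(r_j)$ is an adjoinable row, and $|r|\le N_k$ by maximality. The
Hahn-Banach theorem gives \eqref{defect}. By symmetry, for $x\in X^{(I)}$,
\begin{equation}\label{defect2}
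\inf\bigl(\|\mu\|^q-\|S(\mu u)\|^q\bigr)\le N_k'(x)^q,
\end{equation}
where the infimum is over all weights $\mu$ and all contractions $[u\ \,x']$
whose last column satisfies $\mu x'=x$.

Assume \eqref{single}, and put $B(x,y):=\sum_{i,j}k_{ij}(\varphi(x_i,y_j))$.
Take $\mu,u,x'$ and $\lambda,y',v$ as above, and apply $\pi$ to the contraction
$\smat{u&[\varphi(x_i',y_j')]\\0&v}$. Evaluate it at a vector
$(g,(\lambda_j\xi_j)_j)$ and a functional $((\mu_i\eta_i)_i,h)$. This gives
\begin{multline*}
\re\bigl(\langle S(\mu u),g\rangle+B(x,y)+\langle h,(v\lambda)T\rangle\bigr)\\
\le\tfrac1q(\|\mu\|^q+\|h\|^q)+\tfrac1p(\|\lambda\|^p+\|g\|^p).
\end{multline*}
Optimize in $g$ and $h$ by \eqref{young}, and then use \eqref{defect} and
\eqref{defect2}. We obtain $\re B(x,y)\le\frac1qN_k'(x)^q+\frac1pN_k(y)^p$. By
scaling and (a),
$$|B(x,y)|\le N_k'(x)N_k(y)=
\Bigl\|\sum_i\pi(x_i)^*\eta_i\Bigr\|\,\Bigl\|\sum_j\pi(y_j)\xi_j\Bigr\|.$$
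By (b), $B$ defines a contractive bilinear form on $E^*\times F$, that is, a
contraction $z:F\to E^{**}=E$. For $x,y\in X$ and all $i,j$ it satisfies
$\langle\eta_i,\pi(x)z\pi(y)\xi_j\rangle=k_{ij}(\varphi(x,y))$. By (a),
$\pi(x)z\pi(y)=\pi(\varphi(x,y))$.
\end{proof}

We obtain a universal property like that of \cite{KP} Theorem~2.3.

\begin{corollary}\label{universal}
Suppose that $X$ has a \v{S}ilov representation. Let $\rho:X\to\B(E',F')$ be
any complete isometry, and let $w\in\B(F',E')$ satisfy
$\rho(X)w\rho(X)\subset\rho(X)$. Then $\rho(x)w\rho(y)=\rho(m_z(x,y))$ for a
unique $z\in\QM_p(X)$, and $\|z\|\le\|w\|$. In particular, $\QM_p(X)$ is
independent of the \v{S}ilov representation, up to an isometry which preserves
the products $m_z$.
\end{corollary}
\begin{proof}
We may assume that $\|w\|=1$. The factorization \eqref{three}, with $\rho$ and
$w$ in place of $\pi$ and $z$, verifies \eqref{single}. For the last assertion,
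apply this in both directions to two \v{S}ilov representations.
\end{proof}

\section{Algebrizations on a class of Banach spaces.}
\label{section: algebrizations}
We come to the main theorem. Fix a $p$-class $\Cl$. A {\bf triple} $(u,t,v)$
consists of matrices $u,v$ over $X$ and a matrix $t$ over $X\otimes X$, all of
the same size. It stands for $\smat{u\otimes1&t\\0&1\otimes v}$. Following
\cite{K}, put
$$\Gamma_\varphi(u,t,v):=\mat{u&\varphi(t)\\0&v}.$$
In place of the Haagerup norm we use the seminorm
$$\|(u,t,v)\|_{\Cl}:=\sup\left\|\mat{\sigma_1(u)&(\sigma_1\cdot\sigma_2)(t)\\
0&\sigma_2(v)}\right\|.$$
Here $(\sigma_1\cdot\sigma_2)(x\otimes y):=\sigma_1(x)\sigma_2(y)$, and the
supremum is over all $G\in\Cl$ and all linear complete contractions
$\sigma_1,\sigma_2:X\to\B(G)$. We say that $\Gamma_\varphi$ is {\bf completely
contractive} if $\|\Gamma_\varphi(u,t,v)\|\le\|(u,t,v)\|_{\Cl}$ for all
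triples.

\begin{definition}\label{dominated}
\begin{itemize}
\item[(1)] An operator $z:F\to E$ is {\bf $\Cl$-dilatable} if $z=QU$, where
$G\in\Cl$, $U:F\to G$ is a linear isometry, and the operator $Q:G\to E$ maps
the open unit ball onto the open unit ball (equivalently, $Q^*$ is an
isometry).
\item[(2)] A triple $(u,t,v)$ is {\bf $\Cl$-dominated} if there are contractive
matrices $a$ and $b$ over $X$ such that
\begin{equation}\label{dom}
|\langle S,t,T\rangle|\le\frac{\|Sa\|^q-\|Su\|^q}{q}+
\frac{\|bT\|^p-\|vT\|^p}{p}
\end{equation}
for all $G\in\Cl$ and all linear mappings $S_i:X\to G^*$ and $T_j:X\to G$.
\item[(3)] For a scalar matrix $\Theta$, let $\|\Theta\|_{\Cl}$ be the supremum
over $G\in\Cl$ of its norm as an operator between $\ell_p$-sums of copies of
$G$.
\end{itemize}
\end{definition}

No bound is imposed on $S$ and $T$ in (2). Thus \eqref{dom} depends only on the
linear relations among the entries of $a,b,u,t,v$, and not on the norms of $X$.
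It is modelled on the duality used by Kwapie\'n (\cite{Kw}) for operators
factoring through $L^p$. By \eqref{young}, and by multiplying $S$ by unimodular
scalars, \eqref{dom} is equivalent to
\begin{multline}\label{dom2}
\re\bigl(\langle Su,g\rangle+\langle S,t,T\rangle+\langle h,vT\rangle\bigr)\\
\le\tfrac1q(\|Sa\|^q+\|h\|^q)+\tfrac1p(\|bT\|^p+\|g\|^p)
\end{multline}
for all $G,S,T$ and all tuples $g=(g_j)$ in $G$ and $h=(h_i)$ in $G^*$.

\begin{theorem}\label{main}
Let $1<p<\infty$ and let $\Cl$ be a $p$-class. Let $X\subset\B(E_0)$, where
$E_0$ is super-reflexive, and let $\pi:X\to\B(E,F)$ be a \v{S}ilov
representation. For a bilinear mapping $\varphi:X\times X\to X$, the following
are equivalent:
\begin{itemize}
\item[(i)] there are $G\in\Cl$ and a complete isometry $\rho:X\to\B(G)$ such
that $\rho(\varphi(x,y))=\rho(x)\rho(y)$ for all $x,y\in X$;
\item[(ii)] $\varphi=m_z$ for a (necessarily unique) $\Cl$-dilatable
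$z\in\QM_p(X)$;
\item[(iii)] $\Gamma_\varphi$ is completely contractive;
\item[(iv)] $\|\Gamma_\varphi(u,t,v)\|\le1$ for every $\Cl$-dominated triple.
\end{itemize}
If $\Cl$ is hereditary, these are also equivalent to:
\begin{itemize}
\item[(v)] for all contractive matrices $a,b$ over $X$ and all scalar matrices
$\alpha,\beta,\gamma$ of compatible sizes,
$$\left\|\mat{a\beta&\varphi(a\alpha\odot b)\\0&\gamma b}\right\|\le
\left\|\mat{\beta&\alpha\\0&\gamma}\right\|_{\Cl}.$$
\end{itemize}
\end{theorem}

When (i) holds we call $\varphi$ a {\bf $\Cl$-algebra product}. The theorem
does not require that $E_0$ belong to $\Cl$. We isolate the step which produces
the space $G$, as it needs no reflexivity and will be used again.

\begin{lemma}\label{factor}
Let $E_0$ be arbitrary, suppose that $\varphi$ satisfies {\rm(iv)}, and let $k$
be an admissible kernel. Then there are $G\in\Cl$, a left admissible family
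$S_i:X\to G^*$, a right admissible family $T_j:X\to G$, and $g_j\in\Ball(G)$,
$h_i\in\Ball(G^*)$, such that for all $i,j$ and all $x,y\in X$,
\begin{equation}\label{identities}
\begin{gathered}
\langle S_i(x),g_j\rangle=k_{ij}(x)=\langle h_i,T_j(x)\rangle,\\
\langle S_i(x),T_j(y)\rangle=k_{ij}(\varphi(x,y)).
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{separation}. Let $V$ be the space of triples with rows
indexed in $I$ and columns indexed in $J$. Let $R$ be the disjoint union of
$I$, $J$, the set of pairs $(\mu,a)$, and the set of pairs $(b,\lambda)$, where
$a,b$ are contractions and $\mu,\lambda$ are weights. To any $G\in\Cl$, linear
mappings $S_i,T_j$ and elements $g_j,h_i$, with no restriction on their norms,
associate
\begin{gather*}
L(u,t,v):=\re\bigl(\langle Su,g\rangle+\langle S,t,T\rangle+
\langle h,vT\rangle\bigr),\\
P(i):=\tfrac1q\|h_i\|^q,\qquad P(\mu,a):=\tfrac1q\|S(\mu a)\|^q,\\
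P(j):=\tfrac1p\|g_j\|^p,\qquad P(b,\lambda):=\tfrac1p\|(b\lambda)T\|^p.
\end{gather*}
As in Lemma~\ref{realization}, these pairs form a convex cone, because $\Cl$ is
closed under $\ell_p$-sums. Put
\begin{gather*}
L_0(u,t,v):=\re\sum_{i,j}k_{ij}\bigl(u_{ij}+\varphi(t_{ij})+v_{ij}\bigr),\\
P_0(i):=\tfrac1q,\quad P_0(\mu,a):=\tfrac1q\|\mu\|^q,\quad
P_0(j):=\tfrac1p,\quad P_0(b,\lambda):=\tfrac1p\|\lambda\|^p.
\end{gather*}

Suppose that $L(u,t,v)\le\theta\cdot P$ on the cone, and let $\epsilon>0$. Work
on finite subsets of $I$ and $J$ containing all the indices involved. Let
$(b^r,\lambda^r)$ be the pairs of this type in the support of $\theta$, with
coefficients $\theta_r$. Set
$$\lambda_j^p:=\epsilon+\sum_r\theta_r(\lambda_j^r)^p,\qquad
\hat\lambda_j^p:=\epsilon+\theta(j).$$
Lemma~\ref{merge} gives a contraction $b$ with
$\|(b\lambda)T\|^p=\sum_r\theta_r\|(b^r\lambda^r)T\|^p$ for every $T$; if there
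are no such pairs, take $b=0$. Define $\mu$, $\hat\mu$ and $a$ symmetrically.
Then, for all data,
$$L(u,t,v)\le\tfrac1q\bigl(\|S(\mu a)\|^q+\|\hat\mu h\|^q\bigr)+
\tfrac1p\bigl(\|(b\lambda)T\|^p+\|\hat\lambda g\|^p\bigr).$$
Absorb the four weights, which are strictly positive, into $S,h,T,g$. The
result is \eqref{dom2} for the triple
$$(u',t',v'):=(\mu^{-1}u\hat\lambda^{-1},\ \mu^{-1}t\lambda^{-1},\
\hat\mu^{-1}v\lambda^{-1}).$$
Hence $\|\Gamma_\varphi(u',t',v')\|\le1$ by (iv). The kernel $\smat{k&k\\k&k}$
is admissible by Lemma~\ref{realization}. Apply it to
$\Gamma_\varphi(u',t',v')$, and evaluate the resulting scalar contraction at
the vector $(\hat\lambda,\lambda)$ and the functional $(\mu,\hat\mu)$. We get
$$L_0(u,t,v)\le\tfrac1q\bigl(\|\mu\|^q+\|\hat\mu\|^q\bigr)+
\tfrac1p\bigl(\|\lambda\|^p+\|\hat\lambda\|^p\bigr).$$
The right side tends to $\theta\cdot P_0$ as $\epsilon\to0$.

Lemma~\ref{separation} now provides data $(G_\nu,S^\nu,T^\nu,g^\nu,h^\nu)$ and
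an ultrafilter. Let $G\in\Cl$ be the ultraproduct of the $G_\nu$. The
inequalities $\lim P_\nu\le P_0$, at the indices $i,j$ and at $1\times1$
matrices, show that each of $g_j^\nu$, $h_i^\nu$, $T_j^\nu(y)$ and
$S_i^\nu(x)$ is bounded on a set in the ultrafilter. So they define
$g_j,T_j(y)\in G$ and $h_i,S_i(x)\in G^*$. The same inequalities give the
required norm bounds and admissibility. The equality $\lim L_\nu=L_0$ gives the
real parts of \eqref{identities}, and complex linearity gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\imp{ii}{i} Write $z=QU$ and put $\rho(x):=U\pi(x)Q$. The amplifications of $U$
are isometries, and those of $Q$ map open unit balls onto open unit balls. So
$\rho$ is a complete isometry. Moreover,
$\rho(x)\rho(y)=U\pi(x)z\pi(y)Q=\rho(\varphi(x,y))$.

\imp{i}{iii} Take $\sigma_1=\sigma_2=\rho$.

\imp{iii}{iv} Let $(u,t,v)$ be dominated by means of $a$ and $b$. Let
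$\sigma_1,\sigma_2:X\to\B(G)$ be complete contractions with $G\in\Cl$. Take a
unit vector $(g,\zeta)$ and a unit functional $(\omega,h)$ for the operator
matrix in the definition of $\|(u,t,v)\|_{\Cl}$. Put
$S_i:=\sigma_1(\cdot)^*\omega_i$ and $T_j:=\sigma_2(\cdot)\zeta_j$. The real
part of the corresponding matrix coefficient is the left side of \eqref{dom2}.
The right side is at most $1$, since $\|Sa\|\le\|\omega\|$ and
$\|bT\|\le\|\zeta\|$. Thus $\|(u,t,v)\|_{\Cl}\le1$.

\imp{iv}{ii} Apply Lemma~\ref{factor} to the maximal kernel $k$ of $\pi$. By
Lemma~\ref{rigidity} and the first line of \eqref{identities},
\begin{align*}
\Bigl\|\sum_jT_j(y_j)\Bigr\|&=N_k(y)=\Bigl\|\sum_j\pi(y_j)\xi_j\Bigr\|,\\
\Bigl\|\sum_iS_i(x_i)\Bigr\|&=N_k'(x)=\Bigl\|\sum_i\pi(x_i)^*\eta_i\Bigr\|.
\end{align*}
By Definition~\ref{silov}(b), there are linear isometries $U:F\to G$ and
$U':E^*\to G^*$ with $U\pi(y)\xi_j=T_j(y)$ and $U'\pi(x)^*\eta_i=S_i(x)$. As
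$E$ is reflexive, $U'=Q^*$ for some $Q:G\to E$. Then $z:=QU$ is
$\Cl$-dilatable, and
$$\langle\eta_i,\pi(x)z\pi(y)\xi_j\rangle=\langle S_i(x),T_j(y)\rangle
=\langle\eta_i,\pi(\varphi(x,y))\xi_j\rangle.$$
By Definition~\ref{silov}(a), $z\in\QM_p(X)$ and $\varphi=m_z$.

\imp{i}{v} The mapping $\rho$ carries the matrix on the left of (v) to
$$\mat{\rho(a)&0\\0&1}\mat{\beta&\alpha\\0&\gamma}\mat{1&0\\0&\rho(b)}.$$

\imp{v}{iv} Here $\Cl$ is hereditary, so $\C\in\Cl$. Let the $m\times n$ triple
$(u,t,v)$ be dominated by means of $a$ and $b$. Regard $S$ as a linear mapping
on the space $X^m$ of columns, $T$ as one on the space $X^n$ of rows, and $t$
as an element of $X^m\otimes X^n$. Take $G=\C$ in \eqref{dom}, and suppose that
$Sa=0$. Choosing $T=0$ gives $Su=0$. Scaling $S$ then gives
$\langle S,t,T\rangle=0$ for every $T$. The symmetric statements hold when
$bT=0$. By linear algebra,
\begin{equation}\label{linear}
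u=a\beta_0,\qquad t=a\alpha_0\odot b,\qquad v=\gamma_0b
\end{equation}
for some scalar matrix $\Theta_0=\smat{\beta_0&\alpha_0\\0&\gamma_0}$. Let
$\mathcal N$ be the space of matrices $\smat{\beta&\alpha\\0&\gamma}$ with
$a\beta=0$, $a\alpha\odot b=0$ and $\gamma b=0$. Adding an element of
$\mathcal N$ to $\Theta_0$ preserves \eqref{linear}. By (v), it is therefore
enough to show that $\Theta_0$ is within distance $1$ of $\mathcal N$ for
$\|\cdot\|_{\Cl}$. That is, we must show $\re\tau(\Theta_0)\le1$ for each
norm-one functional $\tau$, on all scalar matrices of this size, which vanishes
on $\mathcal N$.

Consider the functionals
$$\Theta\longmapsto\langle(f,h),\Theta(g,e)\rangle,$$
where $G\in\Cl$, $(g,e)$ is a tuple in $G$ of $\ell_p$-norm at most $1$, and
$(f,h)$ is a tuple in $G^*$ of $\ell_q$-norm at most $1$. They form a balanced
norming set, which is convex (use $\ell_p$-sums) and closed (use
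ultraproducts). So this set is the whole dual ball, and $\tau$ has this form.
Passing to a quotient of a subspace of $G$, we may assume that the coordinates
of $(g,e)$ span $G$ and that those of $(f,h)$ separate its points.

Let $c$ be a scalar column with $ac=0$. For any scalar row $d$, the matrix with
upper block row $cd$ and lower block row $0$ lies in $\mathcal N$. Hence
$\sum_lc_lf_l$ annihilates every coordinate of $(g,e)$, and so it is zero. Thus
there is a linear $S:X^m\to G^*$ with $Sa=f$. Similarly, if $c$ is a scalar row
with $cb=0$, the matrices with left block column $0$ and right block column
$dc$ lie in $\mathcal N$, and so $\sum_lc_le_l=0$. Thus there is a linear
$T:X^n\to G$ with $bT=e$. By \eqref{linear} and \eqref{dom2},
\[\re\tau(\Theta_0)=\re\bigl(\langle Su,g\rangle+\langle S,t,T\rangle+
\langle h,vT\rangle\bigr)\le1.\qedhere\]
\end{proof}

In the three most important cases, the criterion involves only $X$ and
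scalars.

\begin{corollary}\label{cases}
Let $X$ be a $p$-operator space, $1<p<\infty$, and let $\varphi$ be a bilinear
mapping on $X$.
\begin{itemize}
\item[(1)] $\varphi$ is an $L^p$-algebra product if and only if
$\|\Gamma_\varphi(u,t,v)\|\le1$ whenever there are contractions $a,b$ such that
\eqref{dom} holds for all linear functionals $S_i,T_j:X\to\C$.
\item[(2)] $\varphi$ is an $SQ_p$-algebra product if and only if {\rm(v)} holds
with the usual $\ell_p$-operator norm on the right side.
\item[(3)] For $p=2$, $(X,\varphi)$ is completely isometrically isomorphic to
an algebra of Hilbert space operators if and only if \eqref{single} holds.
\end{itemize}
\end{corollary}
\begin{proof}
(1) Only a finite-dimensional subspace of $X$ enters \eqref{dom}. So the
inequality for $G=L^p(\Omega)$ follows from the one for $G=\C$ by evaluating at
points of $\Omega$ and integrating.

(2) By Fubini's theorem, a scalar matrix has the same norm on tuples from $L^p$
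as on tuples of scalars. This bound passes to subspaces and quotients.

(3) Take $E$ and $F$ to be Hilbert spaces. Every contraction $z:F\to E$ is
dilatable: let $G:=E\oplus_2F$, let $Uf:=(zf,(1-z^*z)^{1/2}f)$, and let $Q$ be
the first coordinate projection. Now use Theorems~\ref{qm} and \ref{main}.
\end{proof}

Part (3) contains the difficult direction of Kaneda's theorem. Indeed,
\eqref{single} tests his mapping $\Gamma_\varphi$ only on the elements
$$\mat{u&x&0\\0&0&1}\odot\mat{1&0\\0&y\\0&v},$$
which lie in the unit ball for the Haagerup norm. Together with \cite{KP}
Theorem~2.6, it also identifies $\QM_2(X)$ isometrically with the
quasi-multiplier space defined there.

Part (2) contains the representability of the unital algebras of \cite{L2},
without assuming associativity. Suppose that
$\|\varphi(a\odot b)\|\le\|a\|\|b\|$ for all matrices, and that $e$ is an
identity of norm one. Then (v) follows by applying $\varphi$ to
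$\smat{a&0\\0&e1}\smat{\beta&\alpha\\0&\gamma}\odot\smat{e1&0\\0&b}$, where
$e1$ is the diagonal matrix with entries $e$.

The next corollary extends the convexity theorem of \cite{KP} and the theorem
of Choi and Effros (\cite{CE}; see \cite{BN} for nonselfadjoint algebras).

\begin{corollary}\label{convex}
Let $\Cl$ be a $p$-class of reflexive spaces, and let $G\in\Cl$.
\begin{itemize}
\item[(1)] The $\Cl$-algebra products on $X\subset\B(G)$ form a convex set,
closed under pointwise weak limits.
\item[(2)] Let $A\subset\B(G)$ be a closed subalgebra, and let $\Phi:A\to A$ be
a non-zero completely contractive idempotent linear mapping. Then
$(x,y)\mapsto\Phi(xy)$ is a $\Cl$-algebra product on $\Phi(A)$.
\end{itemize}
\end{corollary}
\begin{proof}
The space $G$ is super-reflexive, since its ultrapowers lie in $\Cl$. Part (1)
is immediate from (iii). In (2), $\Gamma_\varphi(u,t,v)$ is the image under
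$\Phi$ of the matrix in the definition of $\|(u,t,v)\|_{\Cl}$, with $\sigma_1$
and $\sigma_2$ the inclusion. So (iii) holds.
\end{proof}

The following computation shows that, for $p\ne2$, ``dilatable'' cannot be
replaced by ``contractive'' in (ii). For instance, $\smat{1&1\\1&-1}$ has norm
less than $2$ on $\ell_p^2$, whereas its matrix of moduli has norm $2$.

\begin{corollary}\label{matrices}
Let $p\ne2$. The $L^p$-algebra products on $\B(\ell_p^n)$ are exactly the
mappings $(x,y)\mapsto xzy$ for which $|z|:=[\,|z_{ij}|\,]$ is a contraction on
$\ell_p^n$.
\end{corollary}
\begin{proof}
We first check that the identity mapping, with all unit vectors and all unit
functionals, is a \v{S}ilov representation. Only maximality needs proof. Let
$r$ be an adjoinable row, and let $y$ be supported on the unit vectors
$\xi_1,\dots,\xi_N$. Put $\zeta:=(\xi_j)_j\in\ell_p^{nN}$, and let $f$ be the
unit functional norming $\zeta$. The operator $v:=f(\cdot)e_1$ is a row over
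$\B(\ell_p^n)$, and we give it the index $e_1^*$. Let $\smat{\epsilon y\\v}$
attain its norm at a unit vector $\zeta_\epsilon$ with
$f(\zeta_\epsilon)\ge0$. Admissibility, tested on $(1,\dots,1)$, gives
$$\epsilon^p\Bigl|\sum_jr_j(y_j)\Bigr|^p+N\le
N\left\|\mat{\epsilon y\\v}\right\|^p
\le N\bigl(\epsilon^p\|y\zeta_\epsilon\|^p+1\bigr).$$
As $\epsilon\to0$ we have $f(\zeta_\epsilon)\to1$, so
$\zeta_\epsilon\to N^{-1/p}\zeta$ by uniform convexity. Hence
$|\sum_jr_j(y_j)|\le\|y\zeta\|=N_k(y)$. Columns are symmetric.

Suppose that $z=QU$ is a dilation through an $L^p$-space. By the equality case
of Clarkson's inequalities (\cite{G} Section~2), the functions $Ue_j$ have
pairwise disjoint supports, and so do the functions $Q^*e_i^*$. Since
$|z_{ij}|\le\int|Q^*e_i^*|\,|Ue_j|$, H\"older's inequality shows that $|z|$ is
a contraction.

For the converse we use a device from \cite{A}. By Corollary~\ref{convex}(1) we
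may assume that no $z_{ij}$ vanishes. Let $|z|$ attain its norm at a unit
vector $c\ge0$, and put $d:=|z|c$. Differentiating at $c$ gives
$\sum_i|z_{ij}|d_i^{p-1}=\||z|\|^pc_j^{p-1}$, so $c$ and $d$ are strictly
positive. Consider the vectors
$$\sum_i|z_{ij}|^{1/p}(d_i/c_j)^{1/q}e_{ij}\in\ell_p^{n^2},\qquad
\sum_jz_{ij}|z_{ij}|^{-1/p}(c_j/d_i)^{1/q}e^*_{ij}\in\ell_q^{n^2}.$$
Those of the first family are disjointly supported and have norm at most $1$.
Give each one an extra coordinate of its own to make its norm $1$, and call it
$Ue_j$. Those of the second family are disjointly supported unit vectors; call
them $Q^*e_i^*$. Then $U$ and $Q^*$ are isometries, and $QU=z$.
\end{proof}

\section{The role of reflexivity.}\label{section: reflexivity}
We now show that the main theorem covers every class for which the criterion can
hold. The definitions of $p$-classes and of conditions (i) and (iii) make sense
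for $1\le p\le\infty$, and (i) always implies (iii). The example below exploits
the same phenomenon as the difference between the two Arens products.

\begin{theorem}\label{sharp}
Let $1\le p\le\infty$ and let $\Cl$ be a $p$-class. The following are
equivalent:
\begin{itemize}
\item[(1)] every member of $\Cl$ is reflexive;
\item[(2)] whenever $X\subset\B(G)$ with $G\in\Cl$ and $\Gamma_\varphi$ is
completely contractive, $\varphi$ is a $\Cl$-algebra product;
\item[(3)] whenever $X\subset\B(G)$ with $G\in\Cl$ and $\Gamma_\varphi$ is
completely contractive, $\varphi$ is associative.
\end{itemize}
These conditions never hold for $p=1$ or $p=\infty$.
\end{theorem}
\begin{proof}
If $p=1$ or $p=\infty$ and $Z\ne0$, a free ultraproduct of the spaces
$\ell_p^n(Z)$ contains $\ell_1$ or $c_0$. So (1) forces $1<p<\infty$, and then
(2) follows from Theorem~\ref{main}. Clearly (2) implies (3).

Suppose that $Z\in\Cl$ is not reflexive. By James's criterion (\cite{J}) and
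normalization, there are unit vectors $\xi_n\in Z$ and $\eta_m\in Z^*$ with
$$\langle\eta_m,\xi_n\rangle\in[\tfrac12,1]\quad(m\le n),\qquad
\langle\eta_m,\xi_n\rangle=0\quad(m>n).$$
By local reflexivity, $Z^{**}$ embeds isometrically in an ultrapower $Z_1$ of
$Z$ (\cite{H}). Regard $\eta_n$ as a functional on $Z^{**}$, and extend it to a
unit functional on $Z_1$. Put
$$E:=\C\oplus_pZ,\qquad F:=Z^{**}\oplus_p\C,\qquad G:=Z_1\oplus_pZ\in\Cl,$$
and let $X:=\B(E,F)$. Define $U_n:F\to G$ and $Q_n:G\to E$ by
$$U_n(f,c):=(f,c\xi_n),\qquad Q_n(f,\zeta):=(\eta_n(f),\zeta).$$
Then $U_n$ is an isometry, and $Q_n$ maps the open unit ball onto the open unit
ball. So $x\mapsto U_nxQ_n$ embeds $X$ completely isometrically in $\B(G)$, and
it is multiplicative for $\varphi_n(x,y):=xQ_nU_ny$. Thus each
$\Gamma_{\varphi_n}$ is completely contractive.

The space $F$ is a dual space. For $e\in E$, let $\varphi(x,y)e$ be the weak*
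limit of $\varphi_n(x,y)e$ along a fixed free ultrafilter. The norm of
$\ell_p^m(F)$ is weak* lower semicontinuous, so $\Gamma_\varphi$ is completely
contractive. Now define $x,y\in X$ by $x(c,\zeta):=(0,c)$ and
$y(c,\zeta):=(\zeta,0)$, and let $e:=(1,0)$. Since
$Q_nU_n(f,c)=(\eta_n(f),c\xi_n)$, we find
\begin{align*}
\varphi(\varphi(x,y),x)e&=
\bigl(0,\lim_n\lim_m\langle\eta_m,\xi_n\rangle\bigr)=0,\\
\varphi(x,\varphi(y,x))e&=
\bigl(0,\lim_m\lim_n\langle\eta_m,\xi_n\rangle\bigr)\ne0.
\end{align*}
So (3) fails.
\end{proof}

The defect cannot be repaired by another choice of tensor norm. The mapping
$\varphi$ just constructed satisfies every inequality of the form
$\|w+\varphi(t)\|\le c$ which is satisfied by all $\Cl$-algebra products on
$X$, where $w$ and $t$ are matrices over $X$ and $X\otimes X$.

Our last result says that, for classes closed under subspaces, nothing except
associativity can go wrong.

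\begin{theorem}\label{associative}
Let $1<p<\infty$, let $\Cl$ be a $p$-class closed under closed subspaces, and
let $X\subset\B(E_0)$ for an arbitrary Banach space $E_0$. Then $\varphi$ is a
$\Cl$-algebra product if and only if $\varphi$ is associative and
$\Gamma_\varphi$ is completely contractive.
\end{theorem}
\begin{proof}
Necessity is clear. For sufficiency, note that the proof of
(iii)$\implies$(iv) did not use reflexivity. Let $k$ be a maximal extension of
the kernel $x\mapsto\langle\eta,x\xi\rangle$ on
$\Ball(E_0^*)\times\Ball(E_0)$, and take $G,S,T,g,h$ from Lemma~\ref{factor}.
Let $F_0$ be the closed span of the spaces $T_j(X)$, and let $G_0\in\Cl$ be the
closed span of $F_0$ and the $g_j$. By Lemma~\ref{rigidity}, the $h_i$ norm
$F_0$. For a finite sum $\zeta=\sum_j(c_jg_j+T_j(y_j))$ put
$$\rho(x)\zeta:=\sum_jT_j\bigl(c_jx+\varphi(x,y_j)\bigr)\in F_0.$$
By \eqref{identities},
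$\langle h_i,\rho(x)\zeta\rangle=\langle S_i(x),\zeta\rangle$, so $\rho(x)$ is
well defined. The kernel $\langle S_i(\cdot),\zeta\rangle$ on $I\times\Ball(G)$
is admissible, also when rows and columns are repeated. Since the $h_i$ norm
$F_0$, it follows that $\rho$ extends to a complete contraction
$X\to\B(G_0)$. As $\langle h_i,\rho(x)g_j\rangle=k_{ij}(x)$, it is a complete
isometry, by the last paragraph of the proof of Theorem~\ref{existence}.
Finally, $\rho(x)\rho(y)$ and $\rho(\varphi(x,y))$ agree on each $g_j$ by
definition, and on each $T_j(X)$ by associativity.
\end{proof}

We do not know whether closure under subspaces can be omitted from
Theorem~\ref{associative} when $E_0$ is not super-reflexive.

\end{document}
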